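\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\htwo}{{\mathbb H^2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Saddle Towers in $\htwo\times\R$ without conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Morabito and Rodr\'\i guez on
  the existence of Saddle Towers in $\htwo\times\R$. The parameters are
  $2k$ points on a circle, and the height function is explicit. The
  horizontal part of the immersion comes from one scalar Dirichlet
  problem, for which the Euclidean Saddle Tower provides a barrier.
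  That barrier also gives the ends, the total curvature and the
  embeddedness. We use neither Jenkins-Serrin graphs, nor conjugate
  surfaces, nor Krust's theorem.
\end{abstract}
\maketitle

\section{Introduction}

Far from its axis, the singly periodic minimal surface of H. F.
Scherk~\cite{S} looks like four vertical half-planes of $\R^3$. Its
analogues with $2k$ half-planes are the Saddle Towers of H.
Karcher~\cite{K}, later classified by J. P\'erez and M.
Traizet~\cite{PT}. They have two descriptions. One starts from a
Jenkins-Serrin graph over a convex equilateral polygon and takes its
conjugate surface. The other gives Weierstrass data on a sphere with
$2k$ punctures lying on a circle.

F. Morabito and M. M. Rodr\'\i guez carried the first description over
to $\htwo\times\R$ and obtained the following result.

\begin{theorem}[{\cite[Theorem 1.1]{MR}}]\label{th:main}
  Let $k\geqslant2$ be an integer and let $T=(0,0,2\ell)$, $\ell>0$, be
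  a vertical translation. Then $\htwo\times\R$ contains a
  $(2k-3)$-parameter family of properly embedded minimal surfaces,
  invariant by $T$, whose quotients by $T$ have genus zero, $2k$
  vertical Scherk-type ends and total intrinsic curvature $4\pi(1-k)$.
\end{theorem}

Their proof needs the Jenkins-Serrin theorem of B. Nelli and H.
Rosenberg~\cite{NR}, together with the boundary behavior and the total
curvature of its solutions. It also needs the conjugation of minimal
surfaces in $\htwo\times\R$~\cite{D,HST} and the version of Krust's
theorem proved in~\cite{HST}. Later work on Saddle Towers, such
as~\cite{CMR} and the survey~\cite{CMT}, keeps this scheme. A
construction by a Plateau problem is given in~\cite[Section 4.2]{MRR},
but only for the most symmetric examples.

Here we prove Theorem~\ref{th:main} by carrying over the second
description. We keep the punctured sphere and the height function of a
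Euclidean Saddle Tower, whose Gauss map $g$ is a Blaschke product. We
replace the harmonic function $-\log|g|$ by a solution $\omega$ of the
sinh-Gordon equation. The maximum principle gives
\[
0\leqslant\omega\leqslant-\log|g|
\]
in the unit disk, and this inequality controls all the geometry. Near
the punctures it makes the ends vertical and gives the total curvature.
Along the unit circle it shows that the horizontal symmetry curves turn
no more than the Euclidean ones, so that they are simple. A covering
argument then shows that the surface is embedded. Apart from the maximum
principle, interior elliptic estimates and elementary surface theory, we
only use the two textbook results stated in Subsection~\ref{sub:classical}.

Several ingredients come from earlier work. The description of minimal
immersions in $\htwo\times\R$ by a holomorphic differential and a
solution of the sinh-Gordon equation is due to L. Hauswirth, R. Sa Earp
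and E. Toubiana~\cite{HST}; we derive the part we need. Solving this
equation between barriers, with the differential prescribed, is the
method of T. Wan~\cite{W} for harmonic maps. Ends were studied through
the decay of $\omega$ by Hauswirth and Rosenberg~\cite{HR} and by
Hauswirth and A. Menezes~\cite{HM}. Lemma~\ref{lem:simple} is the
argument of J. Castro-Infantes, J. M. Manzano and Rodr\'\i
guez~\cite[Lemma 2.1]{CMR}, who also reduce the embeddedness of their
symmetric examples to that of the boundary curves.
Lemma~\ref{lem:cover} is a variant of Hadamard's covering argument. What
we add is the comparison with the Euclidean surface, and the direct
proof that results from it.

\section{Preliminaries}\label{sec:pre}

We use the hyperboloid model
$\htwo=\{p\in\R^{2,1}\ |\ \langle p,p\rangle=-1,\ p_0>0\}$, and $t$ is
the coordinate in $\R$. We write $D=\{|z|<1\}\subset\C$. The Fermi
coordinates of a geodesic $\Gamma\subset\htwo$ are the arc length $\tau$
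along $\Gamma$ and the signed distance $\rho$ to $\Gamma$. In these
coordinates the metric is $\cosh^2\rho\,d\tau^2+d\rho^2$. If
$\Gamma=\htwo\cap n^\perp$ with $\langle n,n\rangle=1$, then
$\sinh\rho=\langle\,\cdot\,,n\rangle$.

\begin{definition}
  An end of a surface in $\htwo\times(\R/2\ell\Z)$ is a {\it vertical
    Scherk-type end} if, in the Fermi coordinates of some geodesic, it
  is a graph $\rho=\rho(\tau,t)$ over
  $[\tau_0,+\infty)\times(\R/2\ell\Z)$, where $\rho$ and its gradient
  tend uniformly to zero as $\tau\to+\infty$.
\end{definition}

\subsection{Two classical results}\label{sub:classical}

\begin{theorem}[{\cite[Chapter 14, \S1]{T}}]\label{th:dirichlet}
  Let $B\subset\C$ be an open disk and let
  $P\in C^\infty(\overline B\times\R)$ satisfy
  $\partial P/\partial u\geqslant0$. Then $\Delta u=P(z,u)$ has a
  solution $u\in C^\infty(\overline B)$ which vanishes on $\partial B$.
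\end{theorem}

\begin{theorem}[Levinson, {\cite[Chapter 3, Theorem 8.1]{CL}}]\label{th:levinson}
  Let $A$ be a constant real matrix with distinct real eigenvalues, and
  let $e\in\ker A$. If the real matrix function $R$ is continuous and
  integrable on $[s_0,+\infty)$, then $v'=(A+R(s))v$ has a solution
  which tends to $e$ as $s\to+\infty$.
\end{theorem}

\subsection{Embedded curves and disks in $\htwo$}

\begin{lemma}\label{lem:simple}
  An immersed open arc in $\htwo$ whose geodesic curvature satisfies
  $\int|\kappa|\leqslant\pi$ is injective.
\end{lemma}
\begin{proof}
  Otherwise some subarc is a simple loop with one vertex. It bounds a
  disk $\Omega$ with interior angle $\beta\geqslant0$, and Gauss-Bonnet
  gives $\int_{\partial\Omega}\kappa=\pi+\beta+{\rm Area}(\Omega)>\pi$.
\end{proof}

Let $a=(a_1,\ldots,a_{2k})$ be distinct points of $\partial D$ in
counterclockwise order, with indices modulo $2k$. We call $I_j$ the open
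arc from $a_j$ to $a_{j+1}$, and we set
$D_a=\overline D-\{a_1,\ldots,a_{2k}\}$.

\begin{lemma}\label{lem:cover}
  Let $F:D_a\to\htwo$ be a smooth proper map with positive Jacobian in
  $D$. If each $F|_{I_j}$ is an injective immersion, then $F$ is
  injective.
\end{lemma}
\begin{proof}
  The oriented curve $\gamma_j=F(I_j)$ is a properly embedded line, so
  it divides $\htwo$ into a left side and a right side. Given $p\in I_j$,
  take positive coordinates $(x,y)$ near $F(p)$ in which $\gamma_j$ is
  the oriented $x$-axis. Then $x\circ F$ and $r=1-|z|$ are positive
  coordinates near $p$, and in them $F(x,r)=(x,y(x,r))$, with $y(x,0)=0$
  and $\partial_ry>0$ for $r>0$. Hence $F$ maps a neighborhood of $p$ in
  $D_a$ homeomorphically onto a neighborhood of $F(p)$ in the closed
  left side of $\gamma_j$.

  For each $j$, glue to $D_a$ a copy $C_j$ of the closed right side of
  $\gamma_j$, identifying $I_j$ with $\partial C_j$ by $F$. Extend $F$ to
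  the resulting connected surface by the inclusions $C_j\to\htwo$. The
  extension is a local homeomorphism, by the previous paragraph. It is
  proper, because it is proper on each of the $2k+1$ closed pieces. So
  it is a covering of $\htwo$, hence a homeomorphism.
\end{proof}

\section{Saddle Towers in $\htwo\times\R$}\label{sec:towers}

Fix $k\geqslant2$, $\ell>0$ and points $a$ as above. Let
$\Sigma=(\C\cup\{\infty\})-\{a_1,\ldots,a_{2k}\}$ and
$\sigma(z)=1/\bar z$. Consider on $\Sigma$ the holomorphic function
\[
W=s+ih=\frac\ell\pi\sum_{j=1}^{2k}(-1)^j\log(z-a_j)+ic,\qquad c\in\R,
\]
where $h$ is defined modulo $2\ell$. Since
$|\sigma(z)-a_j|=|z-a_j|/|z|$, we have $s\circ\sigma=s$, and so
$\sigma^*dh=-dh$. Thus $h$ is constant on each $I_j$. In $D$ it has a
bounded branch, whose boundary values jump by $(-1)^{j+1}\ell$ at $a_j$.
We choose $c$ so that this branch is $0$ on the even arcs and $\ell$ on
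the odd ones. Then
\begin{equation}\label{eq:h}
  0<h<\ell\ \text{ in } D,\qquad h\circ\sigma=-h \pmod{2\ell}.
\end{equation}

The form $dW$ has $2k$ simple poles on the sphere, hence $2k-2$ zeros
counted with multiplicity. They are symmetric under $\sigma$, and by
Hopf's boundary lemma for $h$ none lies on $\partial D$. So $k-1$ of
them, $b_1,\ldots,b_{k-1}$, lie in $D$. We set
\[
Z=\{b_1,\ldots,b_{k-1}\},\qquad
g(z)=\prod_{i=1}^{k-1}\frac{z-b_i}{1-\bar b_iz},\qquad f=\frac{W'}g .
\]
In $D$ the function $f$ is holomorphic without zeros and $|g|<1$. On
$\partial D$ we have $|g|=1$. Both $f$ and $g$ depend continuously on
$a$.

We look for a solution $\omega$ of the sinh-Gordon equation
\begin{equation}\label{eq:sg}
  \Delta\omega=|W'|^2\sinh\omega\cosh\omega,\qquad\text{that is,}\qquad
  \omega_{ss}+\omega_{hh}=\sinh\omega\cosh\omega ,
\end{equation}
of the form $\omega=u-\log|g|$. In terms of $u$, the equation reads
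\begin{equation}\label{eq:u}
  \Delta u=P(z,u):=\tfrac14|f|^2\left(e^{2u}-|g|^4e^{-2u}\right).
\end{equation}

\begin{lemma}\label{lem:u}
  Equation~\eqref{eq:u} has a unique solution
  $u\in C^\infty(D)\cap C^0(\overline D)$ vanishing on $\partial D$. It
  satisfies $\log|g|\leqslant u\leqslant0$, and it depends continuously
  on $a$ in $C^\infty_{\rm loc}(D)$.
\end{lemma}
\begin{proof}
  Since $P$ is strictly increasing in $u$, the comparison principle
  holds, and uniqueness follows. For $r<1$, let $u_r$ be the solution on
  $\{|z|\leqslant r\}$ given by Theorem~\ref{th:dirichlet}. The constant
  $0$ is a supersolution, as $P(z,0)\geqslant0$. The negative function
  $\log|g|$ is a solution outside $Z$, as $P(z,\log|g|)=0$, and it tends
  to $-\infty$ at $Z$. Therefore
  \[
  \log|g|\leqslant u_r\leqslant0,\qquad\text{and hence}\qquad
  0\leqslant\Delta u_r\leqslant\tfrac14|f|^2 .
  \]
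  As $\log|g|\in L^p(D)$ for all finite $p$, the interior $W^{2,p}$ and
  Schauder estimates give a sequence $r\to1$ along which $u_r$ converges
  in $C^\infty_{\rm loc}(D)$. The limit $u$ solves~\eqref{eq:u} and
  satisfies $\log|g|\leqslant u\leqslant0$, so it tends to zero on
  $\partial D$. These estimates are locally uniform in $a$. Together
  with uniqueness, they give the continuous dependence.
\end{proof}

The function $\omega=u-\log|g|$ is non-negative and tends to $+\infty$
at $Z$. By the strong maximum principle, $\omega>0$ in $D-Z$. We extend
it to $\Sigma'=\Sigma-(Z\cup\sigma(Z))$ by $\omega\circ\sigma=-\omega$.
As $\omega$ vanishes on the arcs $I_j$ and the right-hand side
of~\eqref{eq:sg} is odd, Schwarz reflection shows that the extension is
a weak solution of~\eqref{eq:sg}, hence a smooth one. Since $\log|g|$ is
also odd under $\sigma$,
\begin{equation}\label{eq:key}
  |\omega|\leqslant\big|\log|g|\big|\qquad\text{on }\Sigma'.
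\end{equation}

\begin{proposition}\label{prop:immersion}
  There is a smooth map $F:\Sigma\to\htwo$, with $F\circ\sigma=F$ and
  with positive Jacobian in $D$, such that
  \[
  X_a=(F,h):\Sigma\to\htwo\times(\R/2\ell\Z)
  \]
  is a conformal minimal immersion. The induced metric on $\Sigma'$ is
  $\cosh^2\omega\,|dW|^2$.
\end{proposition}
\begin{proof}
  Consider on $\Sigma'$ the $\sigma$-invariant $1$-forms
  \[
  \alpha_1=\cosh\omega\,ds,\qquad\alpha_2=\sinh\omega\,dh,\qquad
  \theta=\omega_s\,dh-\omega_h\,ds .
  \]
  They satisfy
  \begin{equation}\label{eq:structure}
    d\alpha_1=\theta\wedge\alpha_2,\qquad
    d\alpha_2=\alpha_1\wedge\theta,\qquad
    d\theta=\alpha_1\wedge\alpha_2 .
  \end{equation}
  The first two equations are identities, and the third one
  is~\eqref{eq:sg}. Thus $G=\alpha_1^2+\alpha_2^2$ is a metric of
  curvature $-1$ on $D-Z$. Moreover,
  \[
  G=\lambda^2|dz|^2-dh^2,\qquad
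  \lambda=|W'|\cosh\omega=\tfrac12|f|\left(e^u+|g|^2e^{-u}\right).
  \]
  Here $\lambda$ is smooth and positive in $D$, and $dh=0$ on $Z$. So $G$
  is a smooth metric on all of $D$, of curvature $-1$ by continuity. As
  $D$ is simply connected, there is an orientation-preserving local
  isometry $F:(D,G)\to\htwo$, unique up to an isometry of $\htwo$.

  On $D-Z$, let $E_1,E_2$ be the images by $dF$ of the frame dual to
  $\alpha_1,\alpha_2$. Then $(F,E_1,E_2)$ is an orthonormal basis of
  $\R^{2,1}$, and
  \begin{equation}\label{eq:frame}
    dF=\alpha_1E_1+\alpha_2E_2,\qquad
    dE_1=\alpha_1F+\theta E_2,\qquad
    dE_2=\alpha_2F-\theta E_1 .
  \end{equation}
  This linear system has smooth coefficients on $\Sigma'$, and its
  integrability conditions are~\eqref{eq:structure}. Hence
  $(F,E_1,E_2)$ extends, as an orthonormal solution, to a thin
  $\sigma$-invariant annular sector around each $I_j$. Its composition
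  with $\sigma$ is another solution with the same values on $I_j$, so
  the two coincide. Therefore the rule $F\circ\sigma=F$ extends $F$
  smoothly to $\Sigma$. The frame extends in the same way,
  and~\eqref{eq:frame} holds on $\Sigma'$.

  The metric induced by $X_a$ is
  $\alpha_1^2+\alpha_2^2+dh^2=\cosh^2\omega\,|dW|^2$ on $\Sigma'$, and it
  is $\lambda^2|dz|^2$ on $D$. So $X_a$ is a conformal immersion. Let $H$
  be its mean curvature and $\nu$ the vertical component of its unit
  normal. Since $\partial_t$ is parallel, the Laplacian of $h$ in the
  induced metric equals $2H\nu$. But $h$ is harmonic, and $\nu\neq0$ off
  $\partial D$, because $F$ is a local diffeomorphism there. Hence $H=0$.
\end{proof}

\begin{proposition}\label{prop:ends}
  Each puncture $a_j$ is a vertical Scherk-type end of $X_a$. The map
  $F$ is proper, and the total curvature of $X_a$ is $4\pi(1-k)$.
\end{proposition}
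\begin{proof}
  Suppose $j$ is odd; for even $j$, change the signs of $W$, $E_1$ and
  $E_2$. The function $e^{-\pi W/\ell}$ is a holomorphic coordinate
  centered at $a_j$. So $(s,h)$ identifies a punctured neighborhood of
  $a_j$ with $[s_0,+\infty)\times(\R/2\ell\Z)$, and $|z-a_j|=O(e^{-\pi
    s/\ell})$. Since $|g(a_j)|=1$, inequality~\eqref{eq:key} and the
  interior gradient estimate for~\eqref{eq:sg} give
  \begin{equation}\label{eq:decay}
    |\omega|+|\omega_s|+|\omega_h|=O(e^{-\pi s/\ell}).
  \end{equation}

  For $n\in\R^{2,1}$, let $v$ be the column vector with entries
  $v_0=\langle F,n\rangle$, $v_1=\langle E_1,n\rangle$ and
  $v_2=\langle E_2,n\rangle$. By~\eqref{eq:frame} and~\eqref{eq:decay},
  \[
  \partial_sv=\left(A+O(e^{-\pi s/\ell})\right)v,\qquad
  \partial_hv=O(e^{-\pi s/\ell})\,v,\qquad
  A=\begin{pmatrix}0&1&0\\1&0&0\\0&0&0\end{pmatrix},
  \]
  where the coefficient matrices do not depend on $n$. Along $\{h=0\}$,
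  every solution of the first equation comes from some $n$, since
  $(F,E_1,E_2)$ is a basis. The eigenvalues of $A$ are $-1,0,1$, so by
  Theorem~\ref{th:levinson} we can choose $n$ with $v(s,0)\to(0,0,1)$ as
  $s\to+\infty$. By the second equation, $v(s,h)\to(0,0,1)$ uniformly in
  $h$. In particular $\langle n,n\rangle=-v_0^2+v_1^2+v_2^2=1$.

  Let $(\tau,\rho)$ be the Fermi coordinates of $F$ with respect to the
  geodesic $\htwo\cap n^\perp$. From $\sinh\rho=v_0$ and
  $dv_0=v_1\alpha_1+v_2\alpha_2$ we get $\rho\to0$ and $d\rho\to0$. Then
  $\cosh^2\rho\,d\tau^2+d\rho^2=\alpha_1^2+\alpha_2^2$ gives
  $d\tau-ds\to0$, for a suitable orientation of the geodesic. Hence,
  for large $s$, we can use $(\tau,h)$ as coordinates in place of
  $(s,h)$. In them the end is a graph $\rho=\rho(\tau,t)$, and $\rho$
  and its gradient tend to zero. Since $\tau\to+\infty$ at each
  puncture, $F$ is proper.

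  Finally, the integral of the geodesic curvature of the circle
  $\{s=s_1\}$ in the metric $\cosh^2\omega\,|dW|^2$ is
  $\pm\int\omega_s\tanh\omega\,dh$. By~\eqref{eq:decay} it tends to zero
  as $s_1\to+\infty$. The Gauss equation gives $K\leqslant0$, and
  Gauss-Bonnet yields $\int_\Sigma K=2\pi\chi(\Sigma)=4\pi(1-k)$.
\end{proof}

Denote by
\[
\Theta_j(a)=\int_{I_j}|g'|\,|dz|
\]
the angle by which $g$ turns along $I_j$.

\begin{proposition}\label{prop:embedded}
  If $\Theta_j(a)\leqslant\pi$ for every $j$, then $X_a$ is an embedding.
\end{proposition}
\begin{proof}
  Along $I_j$ we have $\omega=0$. So by~\eqref{eq:frame}, $F|_{I_j}$ is
  an immersed curve with arc length $s$, unit tangent $E_1$ and geodesic
  curvature $\kappa\,ds=\theta$. Both sides of~\eqref{eq:key} vanish on
  $I_j$, so there $|\nabla\omega|\leqslant|\nabla\log|g||=|g'|$, with
  gradients taken in the $z$-plane. Therefore
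  \[
  \int_{I_j}|\kappa|\,|ds|=\int_{I_j}|\nabla\omega|\,|dz|
  \leqslant\Theta_j(a)\leqslant\pi .
  \]
  By Lemma~\ref{lem:simple}, each $F|_{I_j}$ is injective. By
  Lemma~\ref{lem:cover}, $F$ is injective on $D_a$. Thus $F(p)=F(q)$
  only if $q=p$ or $q=\sigma(p)$. If $p\notin\partial D$,
  then~\eqref{eq:h} shows that $h(\sigma(p))\neq h(p)$ modulo $2\ell$.
  So $X_a$ is a proper injective immersion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  For the points $a_j=e^{i\pi j/k}$ we have
  \[
  W'=\frac{2k\ell}{\pi}\,\frac{z^{k-1}}{z^{2k}-1},\qquad g=z^{k-1},\qquad
  \Theta_j=\frac{k-1}k\,\pi<\pi .
  \]
  Keep $a_1,a_2,a_3$ at these values, and let $\mathcal U$ be the set of
  those $a$ with $\Theta_j(a)<\pi$ for every $j$. The $\Theta_j$ are
  continuous, so $\mathcal U$ is a non-empty open set in the space of
  the $2k-3$ remaining points.

  For $a\in\mathcal U$, let $M_a\subset\htwo\times\R$ be the preimage of
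  $X_a(\Sigma)$. It is connected, because $dh$ has period $\pm2\ell$
  around a puncture. By Propositions~\ref{prop:immersion},
  \ref{prop:ends} and~\ref{prop:embedded}, $M_a$ is a properly embedded
  minimal surface invariant by $T$. Its quotient is a sphere with $2k$
  vertical Scherk-type ends and total curvature $4\pi(1-k)$.

  Normalize $F$ by fixing $F(0)$ and the direction of $dF_0(1)$. By
  Lemma~\ref{lem:u}, the metric $G$, and hence $X_a|_D$, depends
  continuously on $a$. The continuity extends across the arcs $I_j$
  by~\eqref{eq:key}, the interior estimates for~\eqref{eq:sg} and the
  linear system~\eqref{eq:frame}.

  It remains to see that no parameter is lost by identifying congruent
  surfaces. An isometry of $\htwo\times\R$ conjugates $T$ to
  $T^{\pm1}$. If it takes $M_a$ to $M_{a'}$, it therefore induces an
  isometry of the quotients, and so a conformal or anticonformal
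  automorphism of the sphere which takes the set $\{a_j\}$ to the set
  $\{a_j'\}$. Such a map is determined by its orientation and by the
  preimages of the three prescribed points $a_1',a_2',a_3'$. Hence each
  $M_a$ is congruent to $M_{a'}$ for only finitely many
  $a'\in\mathcal U$. This proves Theorem~\ref{th:main}.
\end{proof}

\begin{remark}[Symmetric case]
  When $a_j=e^{i\pi j/k}$, the functions $|f|$ and $|g|$ are invariant by
  the dihedral group of the regular $2k$-gon. By uniqueness so is $u$,
  and hence so is $G$. Each element of the group takes $h$ to $h$ or to
  $\ell-h$, so it is induced by an isometry of $\htwo\times\R$ which
  preserves $M_a$.
\end{remark}

\begin{remark}[Comparison with the conjugate construction]
  The immersions $X_a$, defined for all $a$, include every Saddle Tower
  of~\cite{MR}. We have not used this fact. As described there, the
  quotient of such a surface has finite total curvature, and it is the
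  double of a graph in $\{0\leqslant t\leqslant\ell\}$ which becomes
  vertical along its boundary and at its ends. By Huber's
  theorem~\cite{H} the graph is conformally some $D_a$. Its height is
  bounded and harmonic, with alternating boundary values $0$ and $\ell$,
  so it equals $h$. Write its metric as
  $\lambda^2|dz|^2=\cosh^2\omega\,|dW|^2$, with $\omega>0$ in $D-Z$. Then
  $G$ is the pull-back of the metric of $\htwo$, which
  gives~\eqref{eq:sg}. Also $\tanh\omega=|\nu|$ tends to zero on
  $\partial D$. The function $u=\omega+\log|g|$ is smooth in $D$, since
  $|f|e^u=\lambda+\sqrt{\lambda^2-|W'|^2}$ and $\lambda>|W'|$. By the
  uniqueness in Lemma~\ref{lem:u}, the surface is $X_a$ up to an
  isometry.
\end{remark}

\end{document}
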